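\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\calS}{{\mathcal{S}}}
\def\e{{\epsilon}}

\begin{document}
\title{THE VANISHING POLYHEDRON AS A ZERO SET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\^e and Menegon Neto on the Milnor fiber $X_t$ of a function with a stratified isolated singularity on a complex analytic space of pure dimension $n$. The theorem says that $X_t$ is the mapping cylinder of a simplicial map from its boundary to a polyhedron $P_t$ of real dimension $n-1$, and that collapsing $P_t$ to a point gives the special fiber. We write down a real function on $X_t$ that is constant on the boundary, vanishes on a set of dimension $n-1$, and has no critical point outside that set.
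\end{abstract}

\maketitle

\section*{Introduction}

Consider a reduced complex analytic space $X \subset \bC^N$ of pure dimension $n \geq 1$, with a complex analytic Whitney stratification $\calS$, and a holomorphic germ $f: (X,x) \to (\bC,0)$. Write $\B_\e$ and $\BS_\e$ for the closed ball and the sphere of center $x$ and radius $\e$, and $\BD_\eta \subset \bC$ for the closed disk of center $0$ and radius $\eta$. For $0<\eta \ll \e \ll 1$ and $t \in \BD_\eta$ set:
$$X_t := X \cap \B_\e \cap f^{-1}(t) \, , \qquad \partial X_t := X_t \cap \BS_\e \, .$$
Thus $X_0$ is the special fiber, and for $t \neq 0$ the space $X_t$ is the Milnor fiber of $f$ (\cite{Mi}, \cite{Le1}).

\medskip
As in \cite{Le3}, the singularity of $f$ at $x$ is called {\it isolated} with respect to $\calS$ if, near $x$, the restrictions of $f$ to the strata are submersions at all points other than $x$.

\medskip
The next theorem answers a question of R. Thom. L\^e outlined a proof in \cite{Le2}, and L\^e and Menegon Neto supplied the details in \cite{LM}.

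\begin{theo} \label{theo_main}
Suppose that $f$ has an isolated singularity at $x$ with respect to $\calS$. For every sufficiently small $\e>0$ there is $\eta>0$ such that the following holds whenever $0<|t| \leq \eta$:
\begin{itemize}
\item[$(i)$] There are a polyhedron $P_t \subset X_t$ of real dimension $n-1 = \dim_\bC X_t$ and a continuous simplicial map:
$$\tilde{\xi}_t: \partial X_t \to P_t \, ,$$
both compatible with $\calS$, such that the mapping cylinder of $\tilde\xi_t$ is homeomorphic to $X_t$.

\medskip
\item[$(ii)$] There is a continuous map $\Psi_t: X_t \to X_0$ with $\Psi_t(P_t) = \{x\}$ that takes $X_t \setminus P_t$ homeomorphically onto $X_0 \setminus \{x\}$.
\end{itemize}
\end{theo}

Here a polyhedron is a compact space with a finite triangulation. Compatibility means that every open simplex of $P_t$ and of $\partial X_t$ lies in a stratum, and that $\tilde\xi_t(S \cap \partial X_t) \subset \overline{S}$ for every stratum $S$. In fact each line of our cylinder will stay in one stratum until it reaches $P_t$.

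\medskip
The proof in \cite{Le2} and \cite{LM} is, to our knowledge, the only one available in this generality. It is an induction on $n$, which carries along families of polyhedra and of vector fields over paths and semi-disks. At each stage one glues several vector fields and follows their orbits to the limit. Among related results, Portilla Cuadrado and Sigur\dh sson \cite{PS} obtain spines for plane curve singularities from a gradient flow, and Hamm and Mihalache \cite{HM} construct deformation retracts of Stein spaces of at most half their real dimension.

\medskip
Our aim is to replace that induction by a formula. We define one subanalytic function $g: X_t \to [0,1]$, equal to $1$ exactly on $\partial X_t$, whose zero set has dimension $n-1$ and contains all its critical points. The theorem then follows from one application of the first isotopy theorem and one application of the triangulation theorem for functions. No vector field has to be constructed, and no limit of orbits is taken.

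\medskip
From \cite{Le2} and \cite{LM} we keep the idea of joining the points of a discriminant to a base point by segments. For $n=2$ our polyhedron is essentially theirs. The new ingredients are a function that vanishes exactly on these segments and is differentiable in the {\it coefficients} of the discriminant (Lemma \ref{lemma_star}), and the observation that the sum of such functions, over a flag of projections, has no critical point outside its zero set. The classical devices that we borrow are credited where they appear.

\medskip
Section \ref{section_polar} introduces the discriminants and states the general tools. Section \ref{section_star} deals with a polynomial in one variable. In section \ref{section_main} we deduce Theorem \ref{theo_main} from the existence of $g$ (Proposition \ref{prop_g}), and in section \ref{section_g} we construct $g$.

\medskip
\section{Polar discriminants}
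\label{section_polar}

We take $x=0$ and work in a small open ball $U \subset \bC^N$ around $0$, which we shrink when needed. So $X$ is closed in $U$ and has finitely many strata, and $f$ is holomorphic on $U$.

\medskip
For $p \in X$, let $T_p$ be the tangent space at $p$ to the stratum through $p$. We call $p$ a {\it critical point} of a $C^1$ map $F: U \to \bR^k$ if $dF(T_p) \neq \bR^k$. By Whitney's condition $(a)$, if $p_i \to p$ in $X$, then a subsequence of the spaces $T_{p_i}$ converges to a space containing $T_p$. Hence the critical points of $F$ form a closed set. By hypothesis $f$ has no critical point in $X \setminus \{0\}$. In particular $X \setminus f^{-1}(0)$ is dense in $X$.

\medskip
We shall use the finite mapping theorem in the following form (see \cite{GR}): if a holomorphic germ $\phi: (C,0) \to (\bC^k,0)$ on an analytic set satisfies $\phi^{-1}(0)=\{0\}$, then its image is a well-defined analytic germ, of the same dimension as $(C,0)$.

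\medskip
Given linear coordinates $z_1, \dots, z_N$ on $\bC^N$, set:
$$\phi_j := (f, z_1, \dots, z_j): U \to \bC^{j+1} \, , \qquad 0 \leq j \leq N \, ,$$
and denote by $(t,z_1, \dots, z_j)$ the coordinates of the target. The coordinates need not be orthonormal; balls always refer to the original norm.

\medskip
The critical loci of the maps $\phi_j$ are relative polar varieties (compare \cite{LT}). We only need equations for their images, which we get by successive preparations, as is usual in Zariski equisingularity (see \cite{Va}). Recall that a {\it Weierstrass polynomial} in $z_j$ is a monic polynomial in $z_j$ whose other coefficients are holomorphic functions of the remaining variables, vanishing at the origin.

\begin{lemma} \label{lemma_polar}
There are linear coordinates $z_1, \dots, z_N$ and, for $1 \leq j \leq N$, Weierstrass polynomials $W_j(t,z_1, \dots, z_j)$ in $z_j$ such that, for $U$ small enough:
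\begin{itemize}
\item[$(i)$] $W_j$ is divisible by $z_j - t$;
\item[$(ii)$] $W_j \circ \phi_j$ vanishes at every critical point of $\phi_j$ in $X \setminus f^{-1}(0)$;
\item[$(iii)$] if $j \geq n$, then $W_j \circ \phi_j$ vanishes on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_j$ be the closure of the set of critical points of $\phi_j$ in $X \setminus f^{-1}(0)$. On a stratum $S$ these points are given by the vanishing of minors of the Jacobian matrix of $\phi_j$ and of generators of the ideal of $\overline S$. So they form a difference of two analytic sets, and $C_j$ is analytic. All points of $C_j$ are critical for $\phi_j$, and $C_{j-1} \subset C_j$.

\medskip
We choose $W_N, W_{N-1}, \dots, W_1$ in this order, keeping the following inclusion of germs at $0$:
\begin{equation} \label{eq_finite}
C_j \cap \phi_j^{-1}(0) \subset \{0\} \, .
\end{equation}
It is obvious for $j=N$. Assume it for some $j \geq 1$. Then the image of the germ of $C_j$ by $\phi_j$ is an analytic germ, possibly empty, which has measure zero by Sard's theorem. So there is a non-zero holomorphic germ $G(t,z_1, \dots, z_j)$ with $G \circ \phi_j = 0$ on $C_j$.

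\medskip
Since $C_j \setminus f^{-1}(0)$ is dense in $C_j$, we may divide $G$ by a power of $t$ and assume that $G(0,z_1, \dots, z_j) \not\equiv 0$. After a linear change of $z_1, \dots, z_j$ we have $G(0, \dots, 0,z_j) \not\equiv 0$. This change affects neither the sets $C_k$ with $k \geq j$, nor \eqref{eq_finite}, nor the properties of the polynomials $W_k$ with $k>j$.

\medskip
Let $W_j$ be the Weierstrass polynomial that the preparation theorem associates with $(z_j-t)G$. It satisfies $(i)$, and $W_j \circ \phi_j$ vanishes on $C_j$, which gives $(ii)$. On $\phi_{j-1}^{-1}(0)$ the function $W_j \circ \phi_j$ is a power of $z_j$. Therefore:
$$C_{j-1} \cap \phi_{j-1}^{-1}(0) \subset C_j \cap \phi_j^{-1}(0) \subset \{0\} \, ,$$
which is \eqref{eq_finite} for $j-1$.

\medskip
Finally, if $j \geq n$, every point of $X$ is critical for $\phi_j$, so $C_j=X$. This gives $(iii)$.
\end{proof}

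We close this section with the tools from real geometry. Fix an integer $\mu \geq 2$, as large as one likes. As in \cite{Ma}, {\it smooth} means of class $C^\mu$.

\begin{theo}[First isotopy theorem; \cite{Ma}, \S 11, and \cite{GM}, I.1.5] \label{theo_isotopy}
Let $Y$ be a closed Whitney stratified subset of a manifold $M$, and let $F: M \to \bR^k$ be a smooth map that is proper on $Y$ and is a submersion on each stratum. Then there is a homeomorphism $(Y \cap F^{-1}(0)) \times \bR^k \to Y$ that preserves the strata and turns $F$ into the second projection.
\end{theo}

{\it Subanalytic} will mean globally subanalytic (see \cite{DM}). This class of sets contains the semialgebraic sets and is stable under Boolean operations, products and projections. After shrinking $U$, it contains the strata and the graphs of all the holomorphic functions on $U$ that we use. We need three of its elementary properties:
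\begin{itemize}
\item[$\circ$] the curve selection lemma holds;
\item[$\circ$] a subanalytic function of $s>0$ has constant sign for small $s$;
\item[$\circ$] if the fibers of a subanalytic map $Y \to Y'$ have dimension at most $k$, then $\dim Y \leq \dim Y' + k$.
\end{itemize}

\begin{theo}[Triangulation of functions; \cite{Sh}, and \cite{Co}, Theorem 4.5] \label{theo_triang}
Let $g$ be a continuous subanalytic function on a compact subanalytic set $Y$, and let $Y_1, \dots, Y_k \subset Y$ be subanalytic. There is a subanalytic homeomorphism of $Y$ with a finite simplicial complex under which $g$ is affine on each simplex and each $Y_i$ is a union of open simplices.
\end{theo}

\medskip
\section{The one-variable case}
\label{section_star}

Let $m \geq 1$. For $a \in \bC^m$, let $y_1, \dots, y_m$ be the roots of the polynomial $W_a(z) := z^m + a_1 z^{m-1} + \dots + a_m$, repeated according to multiplicity. Consider the union of segments:
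$$Q(a) := \bigcup_{i=1}^m \, [0,y_i] \subset \bC \, .$$
The shape of $Q(a)$ changes when roots collide or segments overlap. The following lemma spares us the study of these changes.

\begin{lemma} \label{lemma_star}
There is a smooth semialgebraic function:
$$R_m: \bC^m \times \bC \to [0,\infty)$$
such that:
\begin{itemize}
\item[$(i)$] $R_m(a,z) = 0$ if and only if $z \in Q(a)$;
\item[$(ii)$] $\frac{d}{ds} R_m(a,sz) \big|_{s=1} > 0$ whenever $z \notin Q(a)$, where $s$ is real.
\end{itemize}
\end{lemma}

\begin{proof}
The set $Z := \{(a,z) \, : \, z \in Q(a)\}$ is semialgebraic, and it is closed by the continuity of the roots. Observe that $z \in [0,y]$ if and only if $\bar z (z-y) \in (-\infty,0]$. So outside $Z$ we can define:
$$\zeta_i := \sqrt{\bar z (z-y_i)} \quad \text{with } \operatorname{Re} \zeta_i > 0 \, ,$$
and:
$$R := \prod_{i,k=1}^m (\zeta_i + \bar\zeta_k) = \prod_{i} 2 \operatorname{Re} \zeta_i \cdot \prod_{i<k} |\zeta_i + \bar\zeta_k|^2 > 0 \, .$$
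(A product of this form, the determinant of the Lyapunov operator, is used in stability theory to detect an eigenvalue reaching the imaginary axis.) Set $R:=0$ on $Z$. Then $R$ is semialgebraic. It is also continuous: as $(a,z)$ approaches a point of $Z$, all the $\zeta_i$ stay bounded and $\min_i \operatorname{Re} \zeta_i$ tends to $0$.

\medskip
Outside $Z$ the function $R$ is of class $C^\infty$. Indeed, it is symmetric in the $\zeta_i$ and, separately, in the $\bar\zeta_k$. So it is a polynomial in the power sums:
$$\sum_{i=1}^m \zeta_i^{\,l} = \frac{1}{2\pi \sqrt{-1}} \oint \big( \bar z (z-y) \big)^{l/2} \, \frac{W_a'(y)}{W_a(y)} \, dy$$
and their conjugates. The integral is taken over small circles around the distinct roots, and these circles can be kept fixed when $(a,z)$ varies slightly.

\medskip
Let $D$ denote the radial derivative that appears in $(ii)$. We have $D(\zeta_i^2) = 2|z|^2 - \bar z y_i = \zeta_i^2 + |z|^2$, so $2 D\zeta_i = \zeta_i + |z|^2/\zeta_i$. Hence:
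$$2 \, \frac{D(\zeta_i + \bar\zeta_k)}{\zeta_i + \bar\zeta_k} = 1 + \frac{|z|^2}{\zeta_i \bar\zeta_k} \, .$$
Summing over $i$ and $k$ we get:
$$2 \, \frac{DR}{R} = m^2 + |z|^2 \, \Big| \sum_{i=1}^m \frac{1}{\zeta_i} \Big|^2 > 0 \, .$$
So every positive power of $R$ satisfies $(i)$ and $(ii)$.

\medskip
It remains to see that $R_m := R^\nu$ is smooth along $Z$ for a large integer $\nu$. This is a standard use of the {\L}ojasiewicz inequality, in the following form (\cite{BCR}, Proposition 2.6.4): if $w$ is continuous and semialgebraic on $\{R \neq 0\}$, then $R^l w$ extends continuously by $0$ to $Z$ for large $l$. Outside $Z$, the partial derivatives of $R^\nu$ of order at most $\mu$ are linear combinations of functions $R^{\nu-\mu} w$, where $w$ runs over a finite set, independent of $\nu$, of products of $R$ and its derivatives. So for large $\nu$ they all extend continuously by $0$. By the mean value theorem, a continuous function that vanishes on $Z$, is $C^1$ outside $Z$, and whose differential tends to $0$ along $Z$, is $C^1$ everywhere. Applying this $\mu$ times shows that $R^\nu$ is smooth.
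\end{proof}

\medskip
\section{Proof of the main theorem}
\label{section_main}

The theorem rests on the following proposition, which is proved in section \ref{section_g}.

\begin{prop} \label{prop_g}
For every sufficiently small $\e>0$ there are a smooth subanalytic function $g: U \to [0,\infty)$ and a number $\eta_0>0$ such that, setting $P_t := X_t \cap g^{-1}(0)$:
\begin{itemize}
\item[$(a)$] $g(p)-1$ has the same sign as $\|p\| - \e$, and in particular $g^{-1}(1) = \BS_\e$;
\item[$(b)$] $P_0 = \{0\}$, and $\dim_\bR P_t = n-1$ for $0<|t| \leq \eta_0$;
\item[$(c)$] for $|t| \leq \eta_0$, no point of $X_t \setminus P_t$ is critical for $(f,g): U \to \bC \times \bR$.
\end{itemize}
\end{prop}

Let us deduce Theorem \ref{theo_main} from it. We take $\e$ so small that $\B_{2\e} \subset U$, and any $\eta$ with $0<\eta<\eta_0$. Let $X_\BD$ and $P_\BD$ be the unions of the sets $X_t$ and of the sets $P_t$, respectively, for $t \in \BD_\eta$.

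\medskip
\subsection{First step: trivializing the complement of $P_\BD$}
\ \\

In order to apply Theorem \ref{theo_isotopy} over an open base, we go slightly beyond the sphere. Consider the points $p \in X$ with $\e \leq \|p\| \leq 2\e$ and $|f(p)| \leq \eta_0$ that either lie on $\BS_{2\e}$ or are critical for $(f,g)$. They form a compact set, which misses $\BS_\e$ by $(c)$. By $(a)$, there is $c>1$ such that $g \geq c$ on this set.

\medskip
Hence, over the open set $\mathring\BD_{\eta_0} \times (0,c)$, the restriction of $(f,g)$ to $X \cap \mathring\B_{2\e}$ is proper and has no critical point. This open set is diffeomorphic to $\bR^3$, and the fiber over the point $f=0$, $g=1$ is $\partial X_0$. We apply Theorem \ref{theo_isotopy} and restrict to $\BD_\eta \times (0,1]$. This gives a homeomorphism:
$$\Theta: \partial X_0 \times \BD_\eta \times (0,1] \to X_\BD \setminus P_\BD$$
such that $\Theta(y,t,u)$ lies in the stratum of $y$ and:
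$$(f,g) \big( \Theta(y,t,u) \big) = (t,u) \, .$$

\medskip
\subsection{Second step: the collapsing map}
\ \\

Define $\Psi: X_\BD \to X_0$ by:
$$\Psi \big( \Theta(y,t,u) \big) := \Theta(y,0,u) \, , \qquad \Psi(P_\BD) := \{0\} \, .$$
This map is continuous outside the closed set $P_\BD$. It is also continuous at the points of $P_\BD$, because $g \circ \Psi = g$ and the origin is the only zero of $g$ on the compact set $X_0$. By construction, its restriction $\Psi_t$ to $X_t$ takes $X_t \setminus P_t$ homeomorphically onto $X_0 \setminus \{0\}$. This proves $(ii)$.

\medskip
\subsection{Third step: the mapping cylinder}
\ \\

Fix $t \in \BD_\eta \setminus \{0\}$. By Theorem \ref{theo_triang} we may identify $X_t$ with a finite simplicial complex $K$ such that $g$ is affine on each simplex and each open simplex lies in a stratum. Let $K_0$ be the subcomplex of the simplices on which $g$ vanishes identically, and $K_+$ the subcomplex of the closed simplices on which $g>0$. Then $P_t = |K_0|$ is a polyhedron compatible with $\calS$, of dimension $n-1$ by $(b)$.

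\medskip
Near $P_t$ we use the classical description of a simplicial neighborhood by joins (see \cite{RS}, Chapter 3). Every simplex of $K$ outside $K_0 \cup K_+$ is the join of a simplex $\sigma \in K_0$ and a simplex $\tau \in K_+$. The corresponding products $\sigma \times \tau$ are the cells of a compact cell complex:
$$E \subset |K_0| \times |K_+| \, .$$
Each point outside $|K_0| \cup |K_+|$ is uniquely of the form $(1-s)p + sq$, with $(p,q) \in E$ and $0<s<1$, and the value of $g$ there is $s\,g(q)$.

\medskip
Choose $\delta \in (0,1)$ with $g>\delta$ on $|K_+|$. For $e=(p,q) \in E$ and $0 \leq u \leq \delta$ set:
$$H(e,u) := p + \frac{u}{g(q)} \, (q-p) \, .$$
Then $g(H(e,u))=u$, and $H$ maps $E \times (0,\delta]$ bijectively onto $X_t \cap \{0<g \leq \delta\}$. Next write $H(e,\delta) = \Theta(y(e),t,\delta)$, which defines a homeomorphism $y: E \to \partial X_0$, and set:
$$H(e,u) := \Theta(y(e),t,u) \qquad \text{for } \delta \leq u \leq 1 \, .$$
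We obtain a continuous map $H: E \times [0,1] \to X_t$ that takes $E \times (0,1]$ bijectively onto $X_t \setminus P_t$. If $e$ lies in the interior of the cell $\sigma \times \tau$ and $u>0$, then $H(e,u)$ lies in the stratum that contains the interior of the join of $\sigma$ and $\tau$.

\medskip
Identify $E$ with $\partial X_t$ by the homeomorphism $H(\cdot,1)$, and define:
$$\tilde\xi_t := H(\cdot,0): \partial X_t \to P_t \, , \qquad (p,q) \mapsto p \, .$$
This map is affine on each cell $\sigma \times \tau$ and sends its barycenter to the barycenter of $\sigma$. So it is simplicial for the barycentric subdivisions of $E$ and $K_0$. By the previous paragraph, each open simplex of $\partial X_t$ lies in a stratum, and the line $H(e,\cdot)$ stays in the stratum $S$ of $e$ for $u>0$. In particular $\tilde\xi_t(e) \in \overline S$.

\medskip
Finally, $H$ and the inclusion of $P_t$ induce a continuous bijection from the mapping cylinder:
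$$\big( (\partial X_t \times [0,1]) \sqcup P_t \big) \big/ \, (e,0) \sim \tilde\xi_t(e)$$
onto $X_t$. The cylinder is compact and $X_t$ is Hausdorff, so this bijection is a homeomorphism. This proves $(i)$, and Theorem \ref{theo_main}. \qed

\begin{remark}
The sets $P_t$ are the fibers of one compact subanalytic set $P_\BD$, and the maps $\Psi_t$ are the restrictions of one retraction $\Psi: X_\BD \to X_0$. So the degeneration is described over the whole disk, whereas \cite{LM} works over a path or a semi-disk. The triangulations, however, are chosen separately for each $t$.
\end{remark}

\medskip
\section{Proof of Proposition \ref{prop_g}: constructing the function $g$}
\label{section_g}

\subsection{First step: a function without critical points}
\label{subsection_rho}
\ \\

Take the coordinates and the polynomials $W_j$ of Lemma \ref{lemma_polar}, and let $m_j \geq 1$ be the degree of $W_j$ in $z_j$. For $p \in U$, let $a_j(p) \in \bC^{m_j}$ be the list of the non-leading coefficients of $W_j$, evaluated at $\phi_{j-1}(p)$. With the functions of Lemma \ref{lemma_star}, set:
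$$\rho_j(p) := R_{m_j} \big( a_j(p), z_j(p) \big) \, , \qquad \rho := \rho_1 + \dots + \rho_N \, .$$
These functions are smooth, subanalytic and non-negative on $U$, and:
\begin{equation} \label{eq_zero}
\rho(p) = 0 \iff z_j(p) \in Q \big( a_j(p) \big) \ \text{ for } j=1, \dots, N \, .
\end{equation}
If $\phi_{j-1}(p)=0$, then $Q(a_j(p)) = \{0\}$. Using this for $j=1, \dots, N$ in turn, we get:
\begin{equation} \label{eq_origin}
\rho^{-1}(0) \cap f^{-1}(0) = \{0\} \, .
\end{equation}

The main point of the proof is the following:

\begin{lemma} \label{lemma_regular}
If $p \in X$ satisfies $f(p) \neq 0$ and $\rho(p)>0$, there is $v \in T_p$ with $df(v)=0$ and $d\rho(v)>0$.
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $\rho_j(p)>0$. Then $z_j(p)$ lies outside $Q(a_j(p))$, so $W_j(\phi_j(p)) \neq 0$. By Lemma \ref{lemma_polar}$(ii)$, the point $p$ is not critical for $\phi_j$. So there is $v \in T_p$ with:
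$$d\phi_j(v) = \big( 0, \dots, 0, z_j(p) \big) \, .$$
In particular $df(v)=0$. For $i<j$ we have $d\rho_i(v)=0$, since $\rho_i$ is a smooth function of $\phi_{j-1}$. For $i>j$ we have $d\rho_i(v)=0$, since $\rho_i$ has a minimum at $p$. Finally, $da_j(v)=0$ and $dz_j(v)=z_j(p)$, so $d\rho_j(v)>0$ by Lemma \ref{lemma_star}$(ii)$.
\end{proof}

\subsection{Second step: comparing $\rho$ with the distance to the origin}
\ \\

Set $r(p) := \|p\|^2$. We call a point $p \in X \setminus \{0\}$ {\it good} if there is $v \in T_p$ with:
$$df(v)=0 \, , \qquad d\rho(v)>0 \, , \qquad dr(v)>0 \, .$$
The curve selection argument below goes back to Milnor (\cite{Mi}, \S 3; see also \cite{Du}).

\begin{lemma} \label{lemma_good}
The set of good points is open in $X$. It contains every point $p \neq 0$ of $X \cap f^{-1}(0)$ that is close enough to $0$.
\end{lemma}

\begin{proof}
Let $p$ be good, with vector $v$, and suppose that it is a limit of points $p_i$ that are not good. We may assume that $T_{p_i}$ converges to a space $T \supset T_p$. Since $df_p$ is surjective on $T$, the spaces $T_{p_i} \cap \ker df_{p_i}$ converge to $T \cap \ker df_p$, which contains $v$. So $v$ is a limit of vectors $v_i \in T_{p_i} \cap \ker df_{p_i}$. For large $i$ we have $d\rho(v_i)>0$ and $dr(v_i)>0$, a contradiction.

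\medskip
The points $p \neq 0$ of $X \cap f^{-1}(0)$ that are not good form a subanalytic set. If they accumulate at $0$, the curve selection lemma gives a $C^1$ subanalytic arc $\gamma(s)$, $0<s<s_0$, of such points, lying in one stratum and tending to $0$ as $s \to 0$. By \eqref{eq_origin}, both $\rho \circ \gamma$ and $r \circ \gamma$ are positive and tend to $0$. Their derivatives have constant sign for small $s$, so they are positive. Then the vector $\gamma'(s)$ shows that $\gamma(s)$ is good, again a contradiction.
\end{proof}

Now let $\e>0$ be any number so small that $\B_{2\e} \subset U$ and all points of $X_0 \setminus \{0\}$ are good. We choose $\eta_0>0$ such that:
\begin{itemize}
\item[$(A)$] every $p \in X$ with $\e/2 \leq \|p\| \leq \e$ and $|f(p)| \leq \eta_0$ is good;
\item[$(B)$] $\phi_{n-1}(X \cap \B_\e)$ contains the polydisk $(\BD_{\eta_0})^n$.
\end{itemize}
Condition $(A)$ holds for small $\eta_0$ by Lemma \ref{lemma_good} and compactness. As for $(B)$, Lemma \ref{lemma_polar}$(iii)$, used for $j=n, \dots, N$ in turn, gives $X \cap \phi_{n-1}^{-1}(0) = \{0\}$. By the finite mapping theorem, the image of $(X,0)$ by $\phi_{n-1}$ is an analytic germ of dimension $n$, so it is the whole of $(\bC^n,0)$.

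\medskip
\subsection{Third step: adjusting $\rho$ near the sphere}
\ \\

Define on $U$ the smooth subanalytic functions:
$$\chi := \left( \max \Big\{ 0, \, \frac{4r-\e^2}{3\e^2} \Big\} \right)^{\mu+1} , \qquad g := \frac{\rho+\chi}{\rho+1} \, .$$
Since $g-1 = (\chi-1)/(\rho+1)$, property $(a)$ holds.

\medskip
Let $|t| \leq \eta_0$ and let $p \in X_t$ satisfy $g(p)>0$. Then $p \neq 0$, so $df(T_p) = \bC$. To prove $(c)$ it is therefore enough to find $v \in T_p$ with $df(v)=0$ and $dg(v)>0$. We have:
\begin{equation} \label{eq_dg}
(1+\rho)^2 \, dg = (1-\chi) \, d\rho + (1+\rho) \, d\chi \, .
\end{equation}
If $t \neq 0$ and $\|p\|<\e/2$, then $\chi$ vanishes near $p$, and Lemma \ref{lemma_regular} provides $v$. In all other cases $p$ is good, by the choice of $\e$ or by $(A)$, and we take the vector $v$ of that definition. Both terms on the right of \eqref{eq_dg} are non-negative on $v$. The first is positive if $\|p\|<\e$, and the second is positive if $\|p\|>\e/2$. This proves $(c)$.

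\medskip
\subsection{Fourth step: computing the dimension of $P_t$}
\ \\

Let $|t| \leq \eta_0$. A zero of $\rho$ is a minimum, so it is not a good point. By $(A)$, the zeros of $\rho$ in $X_t$ lie in $\B_{\e/2}$, where $\chi=0$. Hence:
$$P_t = X_t \cap \rho^{-1}(0) \, ,$$
and $P_0=\{0\}$ by \eqref{eq_origin}.

\medskip
Suppose that $t \neq 0$, and consider the projections:
$$P_t \cong \phi_N(P_t) \to \phi_{N-1}(P_t) \to \dots \to \phi_0(P_t) \subset \{t\} \, .$$
By \eqref{eq_zero}, each fiber of $\phi_j(P_t) \to \phi_{j-1}(P_t)$ is contained in a finite union of segments. For $j \geq n$ the fibers are finite, by Lemma \ref{lemma_polar}$(iii)$. So $\dim_\bR P_t \leq n-1$.

\medskip
On the other hand, by $(B)$ every point of the cube $\{t\} \times [0,t]^{n-1}$ is of the form $\phi_{n-1}(p)$ with $p \in X_t$. For $j<n$ we have $z_j(p) \in [0,t] \subset Q(a_j(p))$, by Lemma \ref{lemma_polar}$(i)$. For $j \geq n$ we have $z_j(p) \in Q(a_j(p))$, by Lemma \ref{lemma_polar}$(iii)$. So $p \in P_t$. Thus $\phi_{n-1}(P_t)$ contains a cube of dimension $n-1$, and $\dim_\bR P_t \geq n-1$.

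\medskip
This proves $(b)$, and the proof of Proposition \ref{prop_g} is complete. \qed

\vspace{0.5cm}
\end{document}
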